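# A short proof of the spectral Erschler inequality for wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saloff-Coste and Zheng determined the spectral profile of a wreath product from the profiles of its factors. Their proof rests on Erschler's isoperimetric theorem and on Nash inequalities for subordinated semigroups. We give a direct one-page proof that uses only truncation, a telescoping product and Jensen's inequality. It works in every $\ell^p$ and gives the asymptotically optimal exponent. The same truncation gives a short proof of their theorem on spectral profiles under moment conditions.

## 1. Introduction

Fix $p\in[1,\infty)$. For a symmetric probability measure $\mu$ on a countable group, put

$$\mathcal E_\mu(f)=\tfrac12\sum_{x,y}|f(xy)-f(x)|^p\mu(y),\qquad \Lambda_\mu(v)=\inf\{\mathcal E_\mu(f):\ \|f\|_p=1,\ |\operatorname{supp}f|\le v\},$$

with $\inf\emptyset=\infty$. Since $\mathcal E_\mu(|f|)\le\mathcal E_\mu(f)$, it suffices to consider $f\ge0$. For $s>0$ let

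$$\Lambda_\mu^{-1}(s)=\inf\{v:\Lambda_\mu(v)\le s\}\in\{1,2,\dots,\infty\}.$$

The wreath product $L\wr B$ consists of pairs $(\eta,x)$, where $x\in B$ and the configuration $\eta:B\to L$ equals $e$ outside a finite set. Right multiplication by $b\in B$ replaces $x$ by $xb$. Right multiplication by $l\in L$ replaces $\eta(x)$ by $\eta(x)l$. So along a coset $gB$ only the position $x$ varies, and along a coset $gL$ only the lamp $\eta(x)$ varies.

Let $\mu_L,\mu_B$ be arbitrary symmetric probability measures on $L,B$, with profiles $\Lambda_L,\Lambda_B$. Let $q=\frac12(\mu_L+\mu_B)$ on $L\wr B$.

**Theorem A** (Saloff-Coste–Zheng [SZ, Theorem 1.9]). *Let $p=2$. There is a universal constant $K$ such that, with $m=\Lambda_L^{-1}(s)$ and $n=\Lambda_B^{-1}(s)$,*

$$\Lambda_q(v)\ge s/K\quad\text{for }v\le m^{n/K},\qquad\qquad \Lambda_q(v)\le s\quad\text{for }v\ge n\,m^n .$$

The first inequality tacitly excludes the degenerate case $m=n=1$. That case occurs for every $s\ge1$, while $\Lambda_q(1)\le1$, so no $K$ can cover it.

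### Previous work

The analogue for $p=1$ is due to Erschler [E1, E2]. The only proof of Theorem A that I know is the original one, whose lower bound has four ingredients:

1. the equivalence between spectral profile bounds and Nash inequalities;
2. an estimate from the proof of the Schilling–Wang subordination theorem [SW], applied to specially built Bernstein functions to produce auxiliary measures on $L$ and $B$;
3. Erschler's theorem [E2], applied to these measures;
4. Cheeger's inequality and a comparison of Dirichlet forms.

For general $p$, [SZ, Proposition 4.4] assumes that suitable auxiliary measures exist.

The related inequalities in [G, §6.1], [SZ2, §3] and [EZ, Corollary 1.2] count short elements of product subgroups. For wreath products they involve the volume growth of the factors rather than their profiles. Stankov [St] computes exact Følner functions for finite lamp groups over $\mathbb Z$. The recent lower bounds for $\ell^p$-Følner functions of lamplighter-like groups in [CD, D] reduce to $p=1$ and use Erschler's theorem.

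### What is new

We prove the following stronger statement from the definitions, using none of the four ingredients.

**Theorem 1.** *Let $p\in[1,\infty)$ and $s>0$, and let $m,n$ be positive integers.*

*(a) Suppose $m\le\Lambda_L^{-1}(s)$ and $n\le\Lambda_B^{-1}(s)$. Let $0<\delta<1$ and $\theta=(1-\delta)^p$. Every finitely supported $f$ on $L\wr B$ with $\|f\|_p=1$ and $\mathcal E_q(f)\le\delta^ps/2$ satisfies*

$$|\operatorname{supp}f|\ \ge\ n\,\max\{1,\theta m\}^{\theta n}.$$

*(b) Suppose $m\ge\Lambda_L^{-1}(s)$ and $n\ge\Lambda_B^{-1}(s)$. Then $\Lambda_q(n\,m^n)\le s$.*

Part (b) is [SZ, Theorem 4.1], and we keep its test function. The contribution is part (a) and its proof.

Theorem A follows with $K=32$. To my knowledge, two further features of (a) are new. It is unconditional for every $p$, and as $\delta\to0$ its bound tends to exactly the volume $n\,m^n$ in (b).

Section 3 uses the same lemma to reprove the theorem on moment conditions, [SZ, Theorem 1.7]. Section 4 recovers the return probability and entropy bounds of [SZ]. Neither section is needed for Theorem 1.

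The tools are classical. Truncation is the standard way to exploit a Faber–Krahn inequality (see [BCLS] and [SZ, Lemma 2.1]). The telescoping product is the chain rule behind Han's inequality and the entropy proof of edge-isoperimetry on the cube [BLM, Chapter 4]. Entropy methods for isoperimetry in groups appear in [G].

## 2. Proof of Theorem 1 and Theorem A

**Lemma 2.** *Let $N$ be a positive integer with $\Lambda_\mu(N-1)\ge s$, and let $f\ge0$ be finitely supported. Let $t$ be the $N$-th largest value of $f$, counted with multiplicity, with $t=0$ if $|\operatorname{supp}f|<N$. Then $f^\flat=\min(f,t)$ satisfies*

$$\|f^\flat\|_\infty^p\le\|f\|_p^p/N,\qquad \|f-f^\flat\|_p^p\le\mathcal E_\mu(f)/s .$$

*Proof.* Clearly $Nt^p\le\|f\|_p^p$. The function $f-f^\flat=(f-t)_+$ is supported on at most $N-1$ points. Its energy is at most $\mathcal E_\mu(f)$, because $a\mapsto(a-t)_+$ is 1-Lipschitz. ∎

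### Proof of Theorem 1(a)

Assume $f\ge0$, and regard $\nu=f^p$ as a probability measure.

**Step 1: truncate.** Apply Lemma 2 on each coset $gL$ with $N=m$, and call the resulting function $f_L$. Apply it to $f$ on each coset $gB$ with $N=n$, and call the result $f_B$. Put $h=\min(f_L,f_B)$. Summing over cosets gives

$$\|f-h\|_p^p\le\|f-f_L\|_p^p+\|f-f_B\|_p^p\le\frac{\mathcal E_{\mu_L}(f)+\mathcal E_{\mu_B}(f)}{s}=\frac{2\mathcal E_q(f)}s\le\delta^p .$$

Hence $\|h\|_p^p\ge\theta$. By the first bound of Lemma 2, the probability measure $w=h^p/\|h\|_p^p$ satisfies

$$w(g)\le\frac{\nu(gL)}{\theta m},\qquad w(g)\le\frac{\nu(gB)}{\theta n}.\tag{1}$$

Let $C$ be the finite, nonempty set of configurations that occur in $\operatorname{supp}w$. If $\eta\in C$, then $f_B$ is not identically zero on the coset $\{\eta\}\times B$, so this coset contains at least $n$ points of $\operatorname{supp}f$. Thus $|\operatorname{supp}f|\ge n|C|$, and it remains to show that $|C|\ge(\theta m)^{\theta n}$.

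**Step 2: reveal the lamps one at a time.** Enumerate $B=\{x_1,x_2,\dots\}$. For $\eta\in C$, let $C_i(\eta)$ be the set of configurations in $C$ that agree with $\eta$ at $x_1,\dots,x_i$. Define $\pi:C\times B\to(0,1]$ by

$$\pi(\eta,x_i)=\frac{|C_i(\eta)|}{|C_{i-1}(\eta)|}.$$

This function has two properties.

- *Along a coset of $L$, the sum of $\pi$ is at most $1$.* The points $(\eta,x_i)$ of $C\times B$ in such a coset differ only in the value $\eta(x_i)$. So they share the set $C_{i-1}(\eta)$, and their sets $C_i(\eta)$ are disjoint subsets of it.
- *Along a coset $\{\eta\}\times B$ with $\eta\in C$, the sum of $\log(1/\pi)$ is $\log|C|$.* The sum telescopes, since $C_i(\eta)$ decreases from $C$ to $\{\eta\}$ in finitely many steps.

**Step 3: apply Jensen's inequality.** Sum over $C\times B$ one coset at a time, using (1) and these two properties:

$$\sum w\,\pi\le\frac1{\theta m},\qquad \sum w\log\frac1\pi\le\frac{\log|C|}{\theta n}.$$

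By convexity of $-\log$,

$$\log(\theta m)\le-\log\sum w\,\pi\le\sum w\log\frac1\pi\le\frac{\log|C|}{\theta n}.\qquad∎$$

### Proof of Theorem 1(b)

Let $\varepsilon>0$. Choose $\alpha$ on $L$ and $\beta$ on $B$, each of norm $1$ and energy at most $s+\varepsilon$, with supports of size at most $m$ and $n$ respectively. Let $U=\operatorname{supp}\beta$. Put

$$f(\eta,x)=\beta(x)\prod_{y\in U}\alpha(\eta(y))$$

if $\eta=e$ outside $U$, and $f(\eta,x)=0$ otherwise. Then $\|f\|_p=1$ and $|\operatorname{supp}f|\le n\,m^n$. The function $f$ is a multiple of $\alpha$ on each coset of $L$ and a multiple of $\beta$ on each coset of $B$. Hence $\mathcal E_q(f)\le s+\varepsilon$. ∎

### Proof of Theorem A, with $K=32$

The upper bound is part (b). For the lower bound take $p=2$ and $\delta=1/4$, so that $\theta=9/16$ and $\delta^2/2=1/32$. We check that the bound in (a) exceeds $m^{n/32}$.

- If $m\ge2$, then $\theta m\ge m^{1/6}$, because $(16/9)^6<2^5$. So the bound is at least $m^{3n/32}>m^{n/32}$.
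- If $m=1$ and $n\ge2$, the bound is $n>1=m^{n/32}$.

If $m$ or $n$ is infinite, apply (a) with arbitrarily large integers in its place. This gives $\Lambda_q(v)\ge s/32$ for every $v$. ∎

## 3. Spectral profiles under moment conditions

From now on $p=2$, and $G$ is an infinite group with finite symmetric generating set $S$ and word length $|\cdot|$. As in [SZ], $F_1\simeq F_2$ means $c_1F_1(c_2t)\le F_2(t)\le c_3F_1(c_4t)$ for some positive constants $c_i$.

Let $u$ be the average of $\delta_e$ and the uniform measure on $S$. Convolution by $u$ is a self-adjoint operator $P$ with $0\le P\le I$. The function $\Lambda=\Lambda_u$ represents the spectral profile $\Lambda_G$, and $0<\Lambda(v)\le1$ for $v\ge1$.

For a continuous nondecreasing $\rho:[0,\infty)\to[1,\infty)$, put

$$W(\rho,\phi)=\sup_{s>0}s\,\phi\{g:\rho(|g|)>s\},\qquad \widetilde\Lambda_\rho(v)=\sup\{\Lambda_\phi(v):W(\rho,\phi)\le2\rho(0)\},$$

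where $\phi$ ranges over symmetric probability measures. Also put

$$\Psi(\lambda)=\lambda\int_0^{\lambda^{-1/2}}\frac{t\,dt}{\rho(t)}=\int_0^1\frac{r\,dr}{\rho(r\lambda^{-1/2})}.$$

The function $\Psi$ is continuous and nondecreasing.

**Theorem 3.**

*(a) For every $\phi$ and $v\ge1$, $\ \Lambda_\phi(v)\le4|S|\,W(\rho,\phi)\,\Psi(\Lambda(v))$.*

*(b) If $\rho$ is unbounded, there is a single measure $\phi_\rho$ with $W(\rho,\phi_\rho)\le\rho(0)$ such that*

$$\Lambda_{\phi_\rho}(v)\ge\frac1{4\rho(9/\Lambda(4v))}\qquad\text{for all }v\ge1 .$$

*(c) If moreover $\rho(t^2)\le D\rho(t)$ for some $D$ and all large $t$, then $\widetilde\Lambda_\rho\simeq\Lambda_{\phi_\rho}\simeq1/\rho(1/\Lambda)$.*

This contains [SZ, Theorem 1.7], whose first assertion follows from (a). Its second assertion is the equivalence $\widetilde\Lambda_\rho\simeq1/\rho(1/\Lambda)$ under the hypothesis

$$\rho\simeq1/J,\qquad J(t)=\int_t^\infty\frac{ds}{(1+s)\ell(s)},$$

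with $\ell$ slowly varying and $\ell(t^a)\simeq\ell(t)$ for all $a>0$. In that case $J(t)\to0$, and the substitution $s=r^2$ gives $J(t^2)\ge cJ(t)$ for large $t$. So $1/J$ satisfies the hypotheses of (c), and these are preserved by $\simeq$.

Our proof of (a) is essentially that of [SZ]. The simplification is in (b), where Lemma 2 replaces complete Bernstein functions, the asymptotics of [BS] and the theorem of [SW]. The idea of stopping the walk at a random time comes from [BS].

*Proof.* (a) Let $f\ge0$ satisfy $\|f\|_2=1$ and $\mathcal E_u(f)\le\lambda$. The function $d(g)=\|f(\cdot\,g)-f\|_2$ is subadditive. It satisfies $d^2\le2$ everywhere and $d^2\le4|S|\lambda$ on $S$. Hence

$$\mathcal E_\phi(f)\le2|S|\sum_g\phi(g)\min\{1,\lambda|g|^2\}.\tag{2}$$

The sum equals $2\lambda\int_0^{\lambda^{-1/2}}t\,\phi\{|g|>t\}\,dt$, and $\phi\{|g|>t\}\le W(\rho,\phi)/\rho(t)$. So

$$\mathcal E_\phi(f)\le4|S|\,W(\rho,\phi)\,\Psi(\lambda).\tag{3}$$

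Apply this to near-minimizers for $\Lambda(v)$.

(b) We first show that

$$\Lambda_{u^{(k)}}(v)\ge\tfrac14\qquad\text{whenever }k\ge8/\Lambda(4v).\tag{4}$$

Let $f\ge0$ have norm $1$ and support of size at most $v$, and put $F=P^kf$. Then $\|F\|_2\le1$, and by the spectral theorem

$$\mathcal E_u(F)\le\max_{0\le x\le1}x^{2k}(1-x)\le\frac1{2k}.$$

Lemma 2 with $N=\lceil4v\rceil$ and $s=\Lambda(4v)$ gives $\|F-F^\flat\|_2\le1/4$ and $\|F^\flat\|_\infty\le1/(2\sqrt v)$. Since $\|f\|_1\le\sqrt v$, we get $\langle F,f\rangle\le\frac14+\frac12$. Thus $\mathcal E_{u^{(k)}}(f)=1-\langle F,f\rangle\ge\frac14$, which proves (4).

Now let $T$ be a random integer with $\mathbf P(T\ge k)=\rho(0)/\rho(k)$ for $k\ge0$, and put

$$\phi_\rho=\sum_{k\ge0}\mathbf P(T=k)\,u^{(k)}.$$

The measure $u^{(k)}$ is supported in the ball of radius $k$, so

$$\phi_\rho\{\rho(|g|)>s\}\le\mathbf P(\rho(T)>s)\le\rho(0)/s .$$

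Energy is linear in the measure, so (4) gives

$$\Lambda_{\phi_\rho}(v)\ge\tfrac14\,\mathbf P\big(T\ge\lceil8/\Lambda(4v)\rceil\big)\ge\frac1{4\rho(9/\Lambda(4v))}.$$

(c) Enlarge $D$ so that the hypothesis holds for all $t\ge1$. By iteration, $\rho$ grows at most like a power of $\log t$, so $\rho(t)\le D'\sqrt t$ for $t\ge1$. For $\lambda\le1$, splitting the first integral defining $\Psi$ at $\lambda^{-1/4}$ gives

$$\Psi(\lambda)\le\lambda^{1/2}+\frac1{\rho(\lambda^{-1/4})}\le\frac{D'+D^2}{\rho(1/\lambda)}.$$

Also $\rho(9t)/\rho(t)$ is bounded, since $9t\le t^2$ for $t\ge9$. So the bounds in (a) and (b) match. ∎

## 4. Return probability and entropy

For completeness we derive the return probability bounds of [SZ, Theorem 3.2], in a general form, and the entropy bound of [SZ, Theorem 1.8]. No novelty is claimed for these statements. Peres and Zheng [PZ] already removed the logarithmic factor in the entropy bound, and the proof of (b) below is a variant of theirs.

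Put $a_k=-\log u^{(2k)}(e)$. In this section $n$ denotes time.

**Proposition 4.** *Let $\mu$ be a symmetric probability measure on $G$.*

*(a) If $W(\rho,\mu)<\infty$, there is a constant $A$ such that for all $n,k,v\ge1$,*

$$\mu^{(2n)}(e)\ge v^{-1}e^{-An\Psi(\Lambda(v))},\qquad \mu^{(2n)}(e)\ge e^{-a_k-An\Psi(a_k/k)}.$$

*(b) Suppose $a_k\le c\,k^\gamma$ for all $k\ge1$, with $0<\gamma<1/2$. Suppose also that $\sum|g|^r\mu(g)<\infty$, with $2\gamma/(1-\gamma)<r\le2$. Then the entropy of $\mu^{(n)}$ is $O(n^b)$, where $b=\frac{2\gamma}{r(1-\gamma)}$.*

The restriction $r\le2$ is the one made in [SZ, Theorem 2.9 and Remark 2.10].

*Proof.* Let $Q$ be convolution by $\mu$, and let $f_k=u^{(k)}/\|u^{(k)}\|_2$. Jensen's inequality for the spectral measure of $P$ gives $u^{(2k+1)}(e)\ge u^{(2k)}(e)^{1+1/(2k)}$. Hence

$$\|f_k\|_1^2=e^{a_k},\qquad\mathcal E_u(f_k)=1-\frac{u^{(2k+1)}(e)}{u^{(2k)}(e)}\le\frac{a_k}k.\tag{5}$$

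(a) Let $f\ge0$ be finitely supported with $\|f\|_2=1$. Since $\mu^{(2n)}$ is maximal at $e$, Jensen's inequality gives

$$\mu^{(2n)}(e)\|f\|_1^2\ge\langle Q^{2n}f,f\rangle\ge(1-\mathcal E_\mu(f))^{2n}.$$

The left side is also at least $\mu^{(2)}(e)^n$. Use the first bound when $\mathcal E_\mu(f)\le1/2$ and the second otherwise. In both cases

$$\mu^{(2n)}(e)\|f\|_1^2\ge e^{-A'n\mathcal E_\mu(f)},$$

with $A'$ depending only on $\mu$. Now apply (3), first to near-minimizers for $\Lambda(v)$ and then to $f_k$.

(b) The function $\kappa(g)=\langle f_k(\cdot\,g),f_k\rangle$ takes values in $[0,1]$ and has sum $e^{a_k}$. Let $X$ have law $\mu^{(n)}$, and put $Y=-\log\mu^{(n)}(X)$, so that the entropy is $\mathbf EY$. Since $x^n\ge1-n(1-x)$ on $[-1,1]$,

$$1-n\mathcal E_\mu(f_k)\le\langle Q^nf_k,f_k\rangle=\mathbf E\,\kappa(X)\le\mathbf P(Y\le t)+e^{a_k-t}.$$

By (2), (5) and the inequality $\min\{1,x\}\le x^{r/2}$, we have $\mathcal E_\mu(f_k)=O(k^{-r(1-\gamma)/2})$. For $t\ge2c$, take $k=\lfloor(t/2c)^{1/\gamma}\rfloor$ to get

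$$\mathbf P(Y>t)\le O(n\,t^{-1/b})+e^{-t/2}.$$

Since $b<1$, integrating over $t\ge2c\,n^b$ gives $\mathbf EY=O(n^b)$. ∎
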